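\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\title{Sections and Constants of a Quadratic Map\\through a Double Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Peng's theorem on the section indices, abelianizations, and constant fields of the postcritically finite map $(-3z^2+4z-1)/(4z-1)$. This map lifts through a double cover to a quadratic map whose critical points lie on one cycle of length four. On the cover, an identity among preimages leads to the indices and the constants, and a commutator induction gives the abelianizations. No explicit wreath recursion is needed. We also determine the constant field at every level. The union of these fields is $\Q(\mu_{2^\infty})^+(\sqrt{-3})$.
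\end{abstract}

\section{The preimage tower and its lift}

Let
\[
 f(z)=\frac{-3z^2+4z-1}{4z-1}=\frac{(1-z)(1-3z)}{1-4z}.
\]
Put $k=\overline\Q\subset\mathbb C$, and fix a transcendental $t$ and an algebraic closure $\Omega$ of $k(t)$. Adjoining the solutions of $f^{\circ n}(z)=t$ to $\Q(t)$ gives a field $E_n$ with constants $C_n=E_n\cap k$. The group $G_n=\Gal(kE_n/k(t))$ is the level-$n$ quotient of the iterated monodromy group, and it acts faithfully on the binary preimage tree of height $n$. An element of $G_{n+1}$ that fixes the first level has a pair of sections in $G_n\times G_n$. These pairs form a subgroup of index
\begin{equation}\label{eq:index}
 I_n=\frac{2|G_n|^2}{|G_{n+1}|}\qquad(n\geq1).
\end{equation}
Throughout, $m_n=2^{\lfloor n/2\rfloor}$ and $\zeta_m$ is a primitive $m$th root of unity.

The central calculation of Peng \cite[Theorem 2.1]{peng} shows that this map, called $f_*$ there, has hyperbolic orbifold, unbounded $I_n$, bounded abelianizations, and infinitely many real cyclotomic constants. We prove the full statement as Theorem~\ref{thm:main}. The only earlier proof we know is Peng's. It finds a wreath recursion from real reflections, conjugates it to an auxiliary recursion, tabulates eleven Schreier generators, follows the level kernels in $\Z^5\rtimes\Z/2\Z$, and applies the branch-cycle lemma. Passing to a double cover removes all of these steps.

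On the cover we adapt arguments known for the Basilica map $z^2-1$. Lemma~\ref{lem:roots} follows the construction of roots of unity by Ahmad et al.\ \cite[Section 1]{basilica}. Hamblen--Jones extend that construction to bicritical maps with periodic critical points \cite[Corollary 2.4]{hj}. After their Theorem 2.6 they also consider lifts through $x+1/x$ and note the difficulty of descending products of preimages; Lemma~\ref{lem:sign} makes this descent for $f$. The cyclic quotient in Proposition~\ref{prop:meet} has a Basilica counterpart in Pink \cite{pink}. Confining the ramification shared by two sections is an idea used in \cite[Section 3]{peng} and by Zhu \cite[Proposition 3.4]{zhu}. The commutator device in Proposition~\ref{prop:ab} is familiar from weakly branch groups, as in Grigorchuk--\.Zuk \cite{gz}. Ejder \cite{ejder} describes the geometric groups of a class of maps that includes our lift, and Adams \cite{adams} studies semiconjugacies and self-similar subgroups in general. No result of these papers is assumed below.

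\subsection{The double cover}

The critical points of $f$ are $0$ and $1/2$, as one sees from
\[
 1-f(z)=\frac{-3z^2}{1-4z},\qquad 1-4f(z)=\frac{-3(1-2z)^2}{1-4z}.
\]
Their orbits are $0\mapsto1\mapsto0$ and $1/2\mapsto1/4\mapsto\infty\mapsto\infty$. We use the double cover $\pi$ branched over $1/4$ and $\infty$. With $\omega=\zeta_3$, put
\[
 \pi(x)=\frac{x}{(1+x)^2},\qquad h(x)=\frac{\omega x-1}{x-\omega},\qquad g(x)=h(x^2).
\]
The fibers of $\pi$ are the pairs $\{x,1/x\}$, and the M\"obius map $h$ has trace zero, so it is an involution. Let $\bar g$ be $g$ with $\omega$ replaced by $\omega^2$. Substitution gives
\begin{align}
 \pi(g(x))&=\frac{x^4+x^2+1}{(x^2-1)^2}=f(\pi(x)),\label{eq:lift}\\
 \frac1{g(x)}&=\frac{\omega^2x^2-1}{x^2-\omega^2}=g(1/x)=\bar g(x)=h(x)h(-x).\label{eq:inverse}
\end{align}
The critical points of $g$ are $0$ and $\infty$. Its postcritical set $P$ is the cycle
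\begin{equation}\label{eq:cycle}
 0\longmapsto\omega^2\longmapsto\infty\longmapsto\omega\longmapsto0 .
\end{equation}

\subsection{Products of preimages}

For $v\in\Omega\setminus k$, let $X_{n,v}$ be the set of the $2^n$ solutions of $g^{\circ n}(x)=v$. Let $W_{n,v}$ be the subgroup of $\Omega^\times$ that they generate, and put $L_{n,v}=k(X_{n,v})$. Fix $y$ with $\pi(y)=t$, and drop the subscript $v$ when $v=y$. Write $\Lambda_n=\Gal(L_n/k(y))$. The substitution $y\mapsto v$ identifies this group with $\Gal(L_{n,v}/k(v))$.

\begin{lemma}\label{lem:roots}
The element $v$ is a $2^j$th power in $W_{2j,v}$. For $n\geq1$, the group $W_{n,v}$ contains $\zeta_{m_{n+1}}$.
\end{lemma}
\begin{proof}
Let $\pm x$ be the preimages of $v$, and choose $x_\pm$ with $g(x_\pm)=\pm x$. Since $h$ is an involution, $x_\pm^2=h(\pm x)$. Thus \eqref{eq:inverse} gives
\[
 v=(x_+x_-)^{-2}.
\]
Applying this to each generator shows that every element of $W_{n,v}$ is a square in $W_{n+2,v}$. The first claim follows. As $g$ is even, $-1$ lies in $W_{1,v}$ and in $W_{2,v}$. It therefore has a $2^j$th root in $W_{2j+1,v}$ and in $W_{2j+2,v}$, and such a root has order $2^{j+1}$.
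\end{proof}

\begin{lemma}\label{lem:sign}
The set $\pi(X_n)$ consists of all solutions of $f^{\circ n}(z)=t$. An automorphism of $\Omega$ that fixes $E_n$ pointwise acts on $W_n$ as the identity or as inversion.
\end{lemma}
\begin{proof}
Since $g$ commutes with inversion, $X_n^{-1}=X_{n,1/y}$ is disjoint from $X_n$. Hence $\pi$ is injective on $X_n$, and the first claim follows from \eqref{eq:lift} by counting.

Let $\tau$ fix $E_n$. It fixes $\pi(x)$ for each $x\in X_n$, so $\tau(x)=x^{\pm1}$. Likewise $\tau(y)=y^{\pm1}$. By \eqref{eq:inverse}, applying $\tau$ to the coefficients of $g^{\circ n}$ gives $g^{\circ n}$ or $1/g^{\circ n}$. Thus $\tau(X_n)$ is one of the disjoint sets $X_n$ and $X_n^{-1}$, and the sign is the same for every $x$.
\end{proof}

\subsection{Ramification and meridians}

We use the standard dictionary between extensions of $k(v)$ and branched covers of the sphere \cite{volklein}. In a finite Galois extension, a \emph{meridian} at $p$ is the monodromy of a small positive loop about $p$. It is defined up to conjugacy and is compatible with restriction to Galois subextensions. Its order is the ramification index, which for the Galois closure of a rational map is the least common multiple of the local degrees over $p$. In the abelianized Galois group, the classes of the meridians at the branch points generate and have product one. A meridian over an intermediate field $k(x)$, at a point where $k(x)/k(v)$ is unramified, is also a meridian over $k(v)$ at the image point. Finally, a finite extension unramified outside $\{0,\infty\}$ has the form $k(v^{1/m})$.

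\begin{proposition}\label{prop:meet}
For $x\in\Omega\setminus k$ and $n\geq0$,
\[
 L_{n,x}\cap L_{n,-x}=k(x^{1/m_n}),\qquad\text{and}\qquad |\Lambda_{n+1}|=2|\Lambda_n|^2/m_n .
\]
\end{proposition}
\begin{proof}
Over $k(x)$, the two fields are unramified outside $P$ and $-P$ respectively. Since $P\cap(-P)=\{0,\infty\}$, their intersection is $k(x^{1/m})$ for some $m$. A backward orbit of $0$ meets critical points only while it stays in the cycle \eqref{eq:cycle}, and there it meets one at every second step. So $L_{n,x}$ has ramification index $m_n$ at $0$, and $m\mid m_n$. Conversely, Lemma~\ref{lem:roots} shows that $\pm x$ is an $m_n$th power in $L_{n,\pm x}$. As $k$ is algebraically closed, both fields contain $x^{1/m_n}$.

Now take $g(x)=y$. Then $L_{n+1}=L_{n,x}L_{n,-x}$ has degree $|\Lambda_n|^2/m_n$ over $k(x)$, and $[k(x):k(y)]=2$.
\end{proof}

\begin{proposition}\label{prop:ab}
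Let $\gamma_p\in\Lambda_n^{\ab}$ be the class of a meridian at $p$. For every $n\geq0$,
\[
 \gamma_0\gamma_\infty=\gamma_\omega\gamma_{\omega^2}=1 .
\]
\end{proposition}
\begin{proof}
The four classes have product one, so the two relations are equivalent. They hold in the trivial group $\Lambda_0$. Assume them at level $n$, and take $g(x)=y$. Restriction to $L_{n,x}$ and $L_{n,-x}$ embeds $S=\Gal(L_{n+1}/k(x))\leq\Lambda_{n+1}$ in $\Lambda_n\times\Lambda_n$, with surjective projections.

The group $N=\{a:(a,1)\in S\}$ consists of the automorphisms of $L_{n,x}$ that fix $L_{n,x}\cap L_{n,-x}$. By Proposition~\ref{prop:meet} it is normal in $\Lambda_n$ with cyclic quotient. A central extension of a cyclic group is abelian, so $[\Lambda_n,\Lambda_n]=[N,\Lambda_n]$. Commutators of elements $(a,1)$ with elements of $S$ therefore give
\[
 [\Lambda_n,\Lambda_n]\times1\leq[S,S].
\]

The field $L_{n,-x}$ is unramified at $x=\omega$ and $x=\omega^2$. Meridians of $S$ at these points thus have the form $(a,1)$ and $(b,1)$, where $a,b$ are meridians of $\Lambda_n$ at $\omega,\omega^2$. By induction $ab\in[\Lambda_n,\Lambda_n]$, so $(a,1)(b,1)\in[S,S]$. But $g$ sends $\omega,\omega^2$ to $0,\infty$ without ramification. Hence $(a,1)$ and $(b,1)$ are meridians of $\Lambda_{n+1}$ at $0$ and $\infty$, which proves $\gamma_0\gamma_\infty=1$ at level $n+1$.
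\end{proof}

\section{Indices, abelianizations, and real constants}

\begin{theorem}[Peng]\label{thm:main}
The map $f$ has hyperbolic orbifold, and $I_1=I_2=1$. For every $n\geq3$,
\[
 I_n=2m_n,\qquad G_n^{\ab}\simeq(\Z/2\Z)^3,\qquad \Q(\zeta_{m_n}+\zeta_{m_n}^{-1})\subseteq C_n .
\]
\end{theorem}
\begin{proof}
Let $\nu(p)$ be the least common multiple of the local degrees of all iterates of $f$ over $p$. The critical orbits give $\nu(0)=\nu(1)=\infty$ and $\nu(1/4)=\nu(\infty)=2$. The orbifold has Euler characteristic $2-\sum_p(1-1/\nu(p))=-1$, so it is hyperbolic. Now let $n\geq3$.

\emph{Constants.} Since $m_n\mid m_{n+1}$, Lemma~\ref{lem:roots} puts $\zeta_{m_n}$ in $W_n$. By Lemma~\ref{lem:sign}, every automorphism of $\Omega$ over $E_n$ fixes or inverts it. Hence $\zeta_{m_n}+\zeta_{m_n}^{-1}\in C_n$.

\emph{Indices.} The group $W_n$ also contains $\zeta_4$. An automorphism over $kE_n$ fixes $\zeta_4$, so it cannot act on $W_n$ by inversion and must fix $X_n$ pointwise. Thus $L_n\subseteq kE_n$. The reverse inclusion holds because $\pi(X_n)$ generates $E_n$. So $\Lambda_n$ has index $[k(y):k(t)]=2$ in $G_n$, and \eqref{eq:index} and Proposition~\ref{prop:meet} give
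\[
 I_n=\frac{2(2|\Lambda_n|)^2}{2|\Lambda_{n+1}|}=2m_n .
\]
The same proposition gives $|\Lambda_1|=2$, $|\Lambda_2|=8$, and $|\Lambda_3|=64$. Therefore $|G_3|=2^7$, and $G_3$ is the full automorphism group of the binary tree of height three. Its quotients $G_1$ and $G_2$ have orders $2$ and $8$, whence $I_1=I_2=1$.

\emph{Abelianizations.} The group $G_n^{\ab}$ is generated by the meridian classes at $0$, $1/4$, and $\infty$, since the product relation eliminates the class at $1$. The last two have trivial square because their weights are two. The map $\pi$ sends both $0$ and $\infty$ to $0$ without ramification. So $\gamma_0$ and $\gamma_\infty$ both map to the class at $t=0$, which has trivial square by Proposition~\ref{prop:ab}. Thus $G_n^{\ab}$ is a quotient of $(\Z/2\Z)^3$. On the other hand $G_n$ maps onto the full group $G_3$, and the permutation signs on its three levels map $G_3$ onto $(\Z/2\Z)^3$.
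\end{proof}

\section{The exact constant fields}

Theorem~\ref{thm:main} gives only a subfield of $C_n$. The same lemmas identify the whole field, which is not real from level four on.

\begin{theorem}\label{thm:exact}
We have $C_n=\Q$ for $n\leq3$, and
\[
 C_n=\Q\bigl(\sqrt{-3},\ \zeta_{m_{n+1}}+\zeta_{m_{n+1}}^{-1}\bigr)\qquad(n\geq4).
\]
In particular $\bigcup_nC_n=\Q(\mu_{2^\infty})^+(\sqrt{-3})$.
\end{theorem}
\begin{proof}
For $n\leq3$ the group $G_n$ is the full tree group. It then equals $\Gal(E_n/\Q(t))$, in which its index is $[C_n:\Q]$.

Let $n\geq4$. Lemmas~\ref{lem:roots} and~\ref{lem:sign} put $\zeta_{m_{n+1}}+\zeta_{m_{n+1}}^{-1}$ in $C_n$. An automorphism $\tau$ over $E_4$ acts on $W_3$ and $W_4$ by the same exponent $\epsilon=\pm1$, because both groups contain $\zeta_4$. For $x\in X_4$ this gives $\tau(g(x))=g(x)^\epsilon=g(\tau x)$. If $\tau$ moved $\omega$, then \eqref{eq:inverse} would give $\tau(g(x))=1/g(\tau x)$. This is impossible since $g(\tau x)$ is nonconstant. Hence $\omega\in C_4\subseteq C_n$.

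Conversely, let $\sigma\in\Gal(k/\Q)$ fix the displayed field. Then $\sigma$ fixes $\omega$ and raises $\zeta_{m_{n+1}}$ to a power $\epsilon=\pm1$. We show by induction on $j\leq n$ that, for every nonconstant $v$, it extends to an automorphism of $L_{j,v}$ raising each element of $X_{0,v}\cup\dots\cup X_{j,v}$ to the power $\epsilon$. This is clear for $L_{0,v}=k(v)$.

Assume it for some $j<n$. Let $\pm x$ be the preimages of $v$, and let $\sigma_\pm$ be the extensions to $L_{j,\pm x}$. Lemma~\ref{lem:roots} supplies elements $w_\pm$ with $w_\pm^{m_j}=\pm x$ and $\sigma_\pm(w_\pm)=w_\pm^\epsilon$. The ratio $w_+/w_-$ is a root of unity of order $2m_j=m_{j+2}$, which divides $m_{n+1}$. So $\sigma_-(w_+)=w_+^\epsilon$ as well. Thus $\sigma_+$ and $\sigma_-$ restrict to the same automorphism of $k(w_+)$, which is $L_{j,x}\cap L_{j,-x}$ by Proposition~\ref{prop:meet}. The two fields are Galois, hence linearly disjoint, over their intersection. So $\sigma_\pm$ combine to an automorphism of their compositum $L_{j+1,v}$. It sends $v=g(x)$ to $g(x^\epsilon)=v^\epsilon$, completing the induction.

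For $v=y$ and $j=n$, the extension fixes every element of $\pi(X_n)$, and therefore all of $E_n$. Hence $\sigma$ fixes $C_n$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{adams} O.~Adams, \emph{Semiconjugacy and self-similar subgroups of pfIMGs}, arXiv:2508.12122.
\bibitem{basilica} F.~Ahmad, R.~L.~Benedetto, J.~Cain, G.~Carroll, and L.~Fang, \emph{The arithmetic basilica: a quadratic PCF arboreal Galois group}, arXiv:1909.00039.
\bibitem{ejder} \"O.~Ejder, \emph{Galois theory of quadratic rational functions with periodic critical points}, arXiv:2401.14862.
\bibitem{gz} R.~I.~Grigorchuk and A.~\.Zuk, \emph{On a torsion-free weakly branch group defined by a three state automaton}, Internat. J. Algebra Comput. \textbf{12} (2002), 223--246.
\bibitem{hj} S.~Hamblen and R.~Jones, \emph{Roots of unity and higher ramification in iterated extensions}, arXiv:2211.02087.
\bibitem{peng} W.~Peng, \emph{Sections and constant fields of postcritically finite rational maps}, arXiv:2611.33780.
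\bibitem{pink} R.~Pink, \emph{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.
\bibitem{volklein} H.~V\"olklein, \emph{Groups as Galois Groups: An Introduction}, Cambridge University Press, 1996.
\bibitem{zhu} Z.~Zhu, \emph{Finite-type geometric iterated monodromy for polynomials with wandering critical points}, arXiv:2612.14364.
\end{thebibliography}
\end{document}
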